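\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbf K}
\newcommand{\W}{\mathbf W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
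\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}

\title[Nil-terms of limit categories]{A short proof of the vanishing of Nil-terms for limit categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartels and L\"uck proved that the $K$-theoretic assembly map for $\Z^r$ is bijective in all degrees when the coefficients are the limit category of a suitably regular nested sequence of additive categories. We derive their theorem from d\'evissage and two localization sequences. The first comes from a triangulation of the real line and settles high degrees. The second is a central localization and lowers the degree. Neither the Farrell--Jones Conjecture nor a Bass--Heller--Swan decomposition is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}

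An action of a group $G$ on an additive category $\cB$ has an assembly map
\begin{equation}\label{eq:assembly}
H_n^G(EG;\K_{\cB})\to K_n(\cB\rtimes G).
\end{equation}
For $G=\Z$ it is injective, and its cokernel is the sum of two twisted Nil-terms \cite{LS}. Waldhausen \cite{Wald} showed by d\'evissage that such terms vanish in positive degrees for regular coherent rings. Bartels and L\"uck \cite{BL} did the same for additive categories.

There are two obstacles to treating $G=\Z^r$ and all $n\in\Z$ in this way. Regular coherence can be lost when a variable is adjoined \cite[Example~7.3.13]{Glaz}, so the obvious induction on $r$ is not available. Moreover, d\'evissage is false in general for non-connective $K$-theory, see Efimov \cite{Ef}.

\subsection*{Motivation}

The main result of Bartels and L\"uck \cite[Theorem~14.1]{BL} overcomes both obstacles for the limit category $\cL(\cA_*)$ of a nested sequence $\cA_0\supseteq\cA_1\supseteq\cdots$. It was designed for their computation of the $K$-theory of Hecke algebras of reductive $p$-adic groups \cite{BLp}.

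Their proof reduces to $r=1$ by the Farrell--Jones Conjecture for $\Z^r$, and treats positive degrees by the twisted Bass--Heller--Swan decomposition. Most of the work lies in the passage to lower degrees. For this they construct truncation functors, a projective line and a global section functor for categories of sequences.

\subsection*{Main results}

We reprove their theorem in full generality as Theorem~\ref{thm:main}. Suppose that for each $d$ the categories $\cA_m[\Z^d]$ are regular coherent, with a bound on the lengths of resolutions that is independent of $m$, and that the inclusions between them are flat. The theorem says that \eqref{eq:assembly} is then bijective for $\cB=\cL(\cA_*)$, every action of $G=\Z^r$ by pro-automorphisms, and every $n\in\Z$.

Let $W_n^G$ be the $n$-th homotopy group of the cofiber of the assembly map. The proof rests on two statements.
\begin{itemize}
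\item If $\cB$ is regular coherent, then $W_n^{\Z^r}(\cB)=0$ for $n>r+2$, see Corollary~\ref{cor:high}. Induction on $r$ does work here, because we apply the induction hypothesis to two categories of diagrams on the real line, and never to $\cB\rtimes\Z$.
\item For any nested sequence, $W_n^G(\cL(\cA_*))$ is a quotient of $W_{n+1}^G(\cL(\cA_*[\Z]))$, see Theorem~\ref{thm:shift}. This needs only a central localization and restriction of scalars. It replaces \cite[Subsections~14.4--14.13]{BL}.
\end{itemize}
The hypotheses make $\cL(\cA_*[\Z^d])$ regular coherent, so the theorem follows by taking $d$ large.

No result of \cite{BL} is assumed. Besides the standard formalism of stable $\infty$-categories, we quote the localization theorem, Quillen's d\'evissage theorem, and Barwick's theorem of the heart. The last of these is not used in \cite{BL}.

\subsection*{Relation to earlier work}

The plan of comparing $\cL(\cA_*)$ with $\cL(\cA_*[\Z^d])$ and the use of powers of $t$ whose exponents are sequences are due to Bartels and L\"uck. So is Lemma~\ref{lem:limit}; we adapt their proof so that no idempotents have to split. The argument for Theorem~\ref{thm:shift} is modelled on the boundary map in the classical Fundamental Theorem of Bass and Quillen, see \cite{Gray}.

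The diagrams in Subsection~\ref{subsec:line} are a version of Waldhausen's Mayer--Vietoris presentations \cite{Wald}, taken on the universal covering of the circle. Related constructions for stable $\infty$-categories appear in the work of Land--Tamme \cite{LT} and Kirstein--Kremer \cite{KK}. The case $r=1$ of Theorem~\ref{thm:high} follows, with a better bound, from \cite[Theorem~A and Corollary~C]{KK}. Lemma~\ref{lem:unipotent} is a theorem of Burklund and Levy \cite[Theorem~1.3]{BuLe}. We include a short proof based on the $*$-calculus of \cite[Section~1.3]{BBD}. The $\mathbb A^n$-invariance theorem in \cite{BuLe} is an untwisted polynomial analogue of Theorem~\ref{thm:high}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Stable categories, additive categories, and the assembly map}

\subsection{The tools from $K$-theory}

A \emph{stable category} is a small idempotent complete stable $\infty$-category. Functors between stable categories are understood to be exact. A \emph{$G$-category} is a stable category with an action of the group $G$, and a \emph{$G$-functor} is an equivariant functor. We write $\hom$ for mapping spectra and $\K$ for non-connective $K$-theory.

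A set $S$ of objects \emph{generates} the smallest thick subcategory $\langle S\rangle$ containing it. A \emph{localization sequence} is a cofiber sequence of stable categories whose first functor is fully faithful. Its third term is thus the idempotent completion of the Verdier quotient.

\begin{theorem}[Localization]\label{thm:loc}\
\begin{enumerate}
\item \textup{\cite[Theorem~2.1]{Nee}} Let $\cX$ be a compactly generated stable $\infty$-category, $\cX^c$ its subcategory of compact objects, and $S\subseteq\cX^c$. Let $S^\perp$ consist of the $X\in\cX$ with $\hom(s,X)=0$ for all $s\in S$. Then $S^\perp$ is compactly generated, and its inclusion has a left adjoint, which induces a localization sequence
\[
\langle S\rangle\to\cX^c\to(S^\perp)^c;
\]
\item \textup{\cite[Section~9]{BGT}} The functor $\K$ sends localization sequences to cofiber sequences and commutes with filtered colimits.
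\end{enumerate}
\end{theorem}

If $G$ acts on $\cX$ and preserves $S$, then the sequence in (i) is a sequence of $G$-categories, since adjoints of equivariant functors are equivariant.

\begin{theorem}[Theorem of the heart and d\'evissage]\label{thm:heart}
Let $n\ge0$.
\begin{enumerate}
\item \textup{\cite[Theorem~6.1]{Bar}} If a stable category $\cC$ has a bounded $t$-structure with heart $\cC^\heartsuit$, then $K_n(\cC^\heartsuit)\to K_n(\cC)$ is bijective;
\item \textup{\cite[Theorem~4]{Qui}} Let $\cM$ be a full subcategory of a small abelian category $\cH$, closed under finite sums, subobjects and quotients. If every object of $\cH$ has a finite filtration with quotients in $\cM$, then $K_n(\cM)\to K_n(\cH)$ is bijective.
\end{enumerate}
\end{theorem}

\subsection{The cofiber of the assembly map}

For a $G$-category $\cC$, let $p\colon\cC\to\cC_{hG}$ be the canonical functor to the colimit over $BG$, formed in stable categories. Its image generates $\cC_{hG}$, and
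\begin{equation}\label{eq:orbits}
\hom(pX,pY)\simeq\bigoplus_{g\in G}\hom(X,gY).
\end{equation}
Indeed, colimits of presentable $\infty$-categories are limits along the right adjoints \cite[Sections~5.5.3 and~5.5.7]{HTT}. Hence $\Ind(\cC_{hG})=\Ind(\cC)^{hG}$, and $p$ is given by the left adjoint $Y\mapsto\bigoplus_g gY$ of the conservative forgetful functor.

\begin{definition}[The spectrum $\W^G$]
Let $\W^G(\cC)$ be the cofiber of the canonical map
\[
\alpha\colon\K(\cC)_{hG}\to\K(\cC_{hG}),
\]
and put $W_n^G(\cC)=\pi_n\W^G(\cC)$.
\end{definition}

\begin{lemma}[Formal properties of $\W^G$]\label{lem:formal}\
\begin{enumerate}
\item $\W^G$ sends localization sequences of $G$-categories to cofiber sequences;
\item If $\tau$ is an equivariant endomorphism of a $G$-functor $e\colon\cC\to\cD$, then the $G$-functor $\cofib(\tau)$ induces zero on $W_n^G$;
\item $\W^G(\bigoplus_G\cC)=0$, if $G$ acts by permuting the summands;
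\item For $G=\Z\times H$ there is a cofiber sequence
\[
\W^{\Z}(\cC)_{hH}\to\W^G(\cC)\to\W^H(\cC_{h\Z}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functor $(-)_{hG}$ preserves cofibers, and it preserves fully faithful functors by \eqref{eq:orbits}. Apply Theorem~\ref{thm:loc}~(ii).

(ii) By (i), source and target induce an equivalence $\W^G(\Fun(\Delta^1,\cD))\to\W^G(\cD)^2$. Hence $\tau$ and $\id_e$, regarded as $G$-functors $\cC\to\Fun(\Delta^1,\cD)$, induce the same map. Compose with the cofiber functor.

(iii) Since $\K$ commutes with direct sums, $\alpha$ is identified with the identity of $\K(\cC)$.

(iv) The map $\alpha$ factors as $(\K(\cC)_{h\Z})_{hH}\to\K(\cC_{h\Z})_{hH}\to\K((\cC_{h\Z})_{hH})$.
\end{proof}

\subsection{Additive categories}

A \emph{module} over a small additive category $\cB$ is a contravariant additive functor to abelian groups. We identify an object $A$ with the projective module $\mor_{\cB}(-,A)$. The finitely presented modules are then the cokernels of morphisms of $\cB$.

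Let $D(\cB)$ be the derived $\infty$-category of modules and put $\Perf(\cB)=D(\cB)^c$. This category is generated by $\cB$. Up to equivalence its objects are the bounded complexes of finitely generated projective modules, and its $K$-theory is the non-connective $K$-theory of $\cB$.

If $G$ acts on $\cB$, then $\cB\rtimes G$ has the objects of $\cB$ and the morphism groups $\bigoplus_g\mor_{\cB}(A,gB)$. So \eqref{eq:orbits} shows that the canonical functor $\Perf(\cB)_{hG}\to\Perf(\cB\rtimes G)$ is an equivalence. Under it, $\pi_n(\alpha)$ becomes the usual assembly map \eqref{eq:assembly}; see \cite[Sections~1 and~2.1]{BKW} for this comparison of definitions. We abbreviate $W_n^G(\cB)=W_n^G(\Perf(\cB))$.

\begin{definition}[Regular coherence and flatness]
We call $\cB$ \emph{regular coherent} if every finitely presented module has a finite resolution by finitely generated projective modules. If the length can always be chosen to be at most $l$, we call $\cB$ \emph{$l$-uniformly regular coherent}.

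A sequence $A''\to A'\to A$ in $\cB$ is \emph{exact} if it is exact as a sequence of modules. An additive functor is \emph{flat} if it preserves exact sequences.
\end{definition}

These are the notions of \cite{BL}, where flat functors are also called exact.

\section{Vanishing in high degrees}

\subsection{Unipotent functors}

Let $\cC$ be a stable category with a bounded $t$-structure. Following \cite{BuLe}, we call a functor $F\colon\cC\to\cD$ of stable categories \emph{unipotent} if its image generates $\cD$ and the map
\[
\pi_i\hom(M,N)\to\pi_i\hom(FM,FN)
\]
is bijective for all $M,N\in\cC^\heartsuit$ and $i\ge0$. For $i>0$ this means that the target is zero.

\begin{lemma}[Burklund--Levy]\label{lem:unipotent}
If $F$ is unipotent, then $\cD$ has a bounded $t$-structure whose heart is the closure of $F(\cC^\heartsuit)$ under extensions, and $K_n(F)$ is bijective for $n\ge0$.
\end{lemma}

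\begin{proof}
Put $\cM=F(\cC^\heartsuit)$ and let $\cH$ be its closure under extensions. For classes of objects $\mathcal U$ and $\mathcal V$, let $\mathcal U*\mathcal V$ consist of the middle terms of cofiber sequences $U\to E\to V$ with $U\in\mathcal U$ and $V\in\mathcal V$. This operation is associative. We have
\[
\cM[i]*\cM[j]\subseteq\cM[j]*\cM[i]\qquad\text{for }i<j.
\]
Indeed, an object on the left is the cofiber of a map $FN[j-1]\to FM[i]$. By assumption this map comes from $\cC$. There its cofiber has homotopy objects only in degrees $i$ and $j$, and truncation gives the required cofiber sequence.

Let $\cD'$ be the closure of $\cM$ under shifts and extensions. By swapping adjacent factors, we see that each of its objects lies in some $\cM[i_1]*\cdots*\cM[i_s]$ with $i_1\ge\cdots\ge i_s$. All maps from $\cM[i]$ to $\cM[j]$ vanish for $i>j$. Therefore the extension closures of $\bigcup_{i\ge0}\cM[i]$ and of $\bigcup_{i\le0}\cM[i]$ form a bounded $t$-structure on $\cD'$ with heart $\cH$. Idempotents split in any triangulated category with a bounded $t$-structure \cite{LC}. So $\cD'$ is thick, and $\cD'=\cD$.

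The functor $\cC^\heartsuit\to\cH$ is exact and fully faithful, so $\cM$ is closed under kernels and cokernels in $\cH$. Let $U$ be a subobject in $\cH$ of some $M\in\cM$. It has a finite filtration with quotients in $\cM$. Dividing out one step at a time gives $M/U\in\cM$, and then $U=\ker(M\to M/U)\in\cM$. Now Theorem~\ref{thm:heart} gives the claim about $K_n(F)$.
\end{proof}

\subsection{Diagrams on the real line}\label{subsec:line}

Let $R$ be the set $\frac12\Z$, partially ordered by $x<x\pm\frac12$ for $x\notin\Z$:
\[
\cdots\longrightarrow0\longleftarrow\tfrac12\longrightarrow1\longleftarrow\tfrac32\longrightarrow2\longleftarrow\cdots.
\]
Its nerve is the real line. A \emph{vertex} is a subset with one element, and an \emph{edge} is a subset consisting of two comparable elements.

Let $\cC$ be a $G$-category, where $G=\Z\times H$. Let $G$ act on $R$ by translations through the factor $\Z$, and on $\cX=\Fun(R,\Ind\cC)$ by conjugation. For $C\in\cC$ and a set $\sigma$ of consecutive elements of $R$, let $C_\sigma\in\cX$ be constant with value $C$ on $\sigma$ and zero elsewhere. Then $g(C_\sigma)\simeq(gC)_{g\sigma}$. So we get two $G$-categories
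\[
\cP=\langle C_\sigma\mid C\in\cC,\ \sigma\text{ a vertex}\rangle,\qquad
\cN=\langle C_\sigma\mid C\in\cC,\ \sigma\text{ an edge}\rangle.
\]

\begin{lemma}\label{lem:line}
There is a localization sequence of $G$-categories $\cN\to\cP\to\cC$.
\end{lemma}

\begin{proof}
Let $x\notin\Z$ have the neighbours $y$ and $y'$, in either order. For $X\in\cX$ we have
\[
\hom(C_{\{y\}},X)=\hom(C,X(y)),\qquad\hom(C_{\{y,x,y'\}},X)=\hom(C,X(x)).
\]
So $\cX$ is compactly generated by the objects of these two kinds. Consider the cofiber sequences
\[
C_{\{y\}}\oplus C_{\{y'\}}\to C_{\{y,x,y'\}}\to C_{\{x\}},\qquad
C_{\{y'\}}\to C_{\{y,x,y'\}}\to C_{\{x,y\}}.
\]
The first shows that $\cX^c=\cP$. The second shows that $C_{\{x,y\}}$ is compact and that
\[
\hom(C_{\{x,y\}},X)=\hom\bigl(C,\fib(X(x)\to X(y'))\bigr).
\]
Hence $\cN^\perp$ consists of the diagrams all of whose arrows are equivalences. Since the real line is contractible, the constant diagram functor is an equivariant equivalence $\Ind\cC\to\cN^\perp$. Apply Theorem~\ref{thm:loc}~(i).
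\end{proof}

\subsection{Induction on the rank}

For a spectrum $\mathbf E$, write $\mathbf E\le a$ if $\pi_n\mathbf E=0$ for $n>a$. This implies $\mathbf E_{h\Z^s}\le a+s$ for any action of $\Z^s$, because $B\Z^s$ is a torus of dimension $s$.

\begin{theorem}[Assembly in high degrees]\label{thm:high}
Let $\cC$ be a $\Z^r$-category with a bounded $t$-structure that is preserved by the action. Then $\W^{\Z^r}(\cC)\le r+2$.
\end{theorem}

\begin{proof}
For $r=0$ the spectrum is zero. Let $r\ge1$ and write $G=\Z^r=\Z\times H$. By Lemma~\ref{lem:line} and Lemma~\ref{lem:formal}~(i), it suffices to prove $\W^G(\cD)\le r+1$ for $\cD=\cP$ and $\cD=\cN$. By Lemma~\ref{lem:formal}~(iv), this follows from
\begin{equation}\label{eq:goals}
\W^{\Z}(\cD)\le2\qquad\text{and}\qquad\W^H(\cD_{h\Z})\le r+1.
\end{equation}

Let $J$ be the set of vertices if $\cD=\cP$, and the set of edges if $\cD=\cN$. For $M,N\in\cC^\heartsuit$, $\sigma,\tau\in J$ and $i\ge0$ we claim
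\begin{equation}\label{eq:maps}
\pi_i\hom(M_\sigma,N_\tau)=
\begin{cases}\pi_i\hom(M,N)&\text{if }\sigma=\tau;\\0&\text{if }\sigma\ne\tau.\end{cases}
\end{equation}
Both diagrams take values in the ordinary category $\cC^\heartsuit$, so their mapping space is the discrete set of natural transformations. The claim is therefore clear if $\sigma$ and $\tau$ are equal or disjoint. Otherwise they are edges with one common element, and a transformation is determined by its component $f\colon M\to N$ there. If this element is the source of both edges, naturality along $\tau$ gives $f=0$. If it is the target of both, naturality along $\sigma$ does.

The group $\Z$ acts freely on $J$ with two orbits. Choose representatives $\sigma$ and $\sigma'$. The functor $\cC^2\to\cD$ sending $(C,C')$ to $C_\sigma\oplus C'_{\sigma'}$ extends to a $\Z$-functor $F$ on the induced category, and we obtain
\[
F\colon\bigoplus_{\Z}\cC^2\to\cD,\qquad F_{h\Z}\colon\cC^2\to\cD_{h\Z}.
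\]
Give the sources the componentwise $t$-structures, which are bounded. Then $F$ is unipotent by \eqref{eq:maps}, and $F_{h\Z}$ is unipotent by \eqref{eq:maps} and \eqref{eq:orbits}.

By Lemma~\ref{lem:unipotent}, the cofibers $\mathbf Q$ of $\K(F)$ and $\mathbf Q'$ of $\K(F_{h\Z})$ are both $\le0$. By Lemma~\ref{lem:formal}~(iii), $\W^{\Z}$ vanishes on the source of $F$. Hence
\[
\W^{\Z}(\cD)\simeq\cofib(\mathbf Q_{h\Z}\to\mathbf Q')\le2.
\]

Lemma~\ref{lem:unipotent} also provides a bounded $t$-structure on $\cD_{h\Z}$. Its heart is the extension closure of the objects $p(M_\sigma)$ and $p(M_{\sigma'})$ with $M\in\cC^\heartsuit$. The group $H\cong\Z^{r-1}$ preserves this class of objects, and hence the $t$-structure. The induction hypothesis now gives the second inequality in \eqref{eq:goals}.
\end{proof}

\begin{corollary}[Regular coherent coefficients]\label{cor:high}
If $\Z^r$ acts on a regular coherent additive category $\cB$, then $W_n^{\Z^r}(\cB)=0$ for $n>r+2$.
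\end{corollary}

\begin{proof}
Let $X$ be a bounded complex of finitely generated projective modules with lowest non-zero homology module $H_a(X)$. After splitting off a contractible summand, $X$ starts in degree $a$. So $H_a(X)$ is finitely presented, and therefore lies in $\Perf(\cB)$. Then $\tau_{>a}X=\fib(X\to H_a(X)[a])$ lies in $\Perf(\cB)$ as well, and by repeating this we find that all truncations of $X$ do.

Thus the standard $t$-structure of $D(\cB)$ restricts to a bounded $t$-structure on $\Perf(\cB)$. Every automorphism of $\cB$ preserves it, so Theorem~\ref{thm:high} applies.
\end{proof}

\section{Nested sequences and their limit categories}

\subsection{The limit category}

A \emph{nested sequence} $\cA_*$ is a chain $\cA_0\supseteq\cA_1\supseteq\cdots$ of additive subcategories, not necessarily full. Call a sequence $(x_m)_{m\in\N}$ of objects or of morphisms of $\cA_0$ \emph{controlled} if, for every $j$, almost all $x_m$ lie in $\cA_j$.

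Equivalently, there is a function $\lambda\colon\N\to\N$ tending to infinity such that $x_m\in\cA_{\lambda(m)}$ for all $m$. One can take for $\lambda(m)$ the largest $j\le m$ with $x_m\in\cA_j$. We call any such $\lambda$ a \emph{level} of the sequence. Finitely many controlled sequences have a common level, obtained by taking the minimum.

\begin{definition}[Limit category]
The objects of the additive category $\cL(\cA_*)$ are the controlled sequences of objects. Its morphisms are the controlled sequences of morphisms, two of them being identified if almost all their terms agree.
\end{definition}

An action of $G$ on $\cA_*$ \emph{by pro-automorphisms} is an action on the additive category $\cA_0$ such that, for every $g\in G$ and $j\in\N$, we have $g(\cA_m)\subseteq\cA_j$ for large $m$. It preserves controlled sequences, so $G$ acts termwise on $\cL(\cA_*)$.

For an additive category $\cA$, the categories $\cA[t]$ and $\cA[\Z]=\cA[t,t^{-1}]$ have the objects of $\cA$. Their morphisms are polynomials, respectively Laurent polynomials, in a central variable $t$ whose coefficients are morphisms of $\cA$. Iteration defines $\cA[\Z^d]$. Applying this to each $\cA_m$ gives nested sequences $\cA_*[t]$ and $\cA_*[\Z^d]$. An action by pro-automorphisms extends to them by acting on coefficients.

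\subsection{Regular coherence of the limit category}

\begin{lemma}[Bartels--L\"uck]\label{lem:limit}
If all $\cA_m$ are $l$-uniformly regular coherent and all inclusions $\cA_{m+1}\to\cA_m$ are flat, then $\cL(\cA_*)$ is $l$-uniformly regular coherent.
\end{lemma}

\begin{proof}
We first show that an additive category is $l$-uniformly regular coherent if and only if for every morphism $f_1$ there are an exact sequence and a morphism $s\colon A_l\to A_{l+1}$ with
\begin{equation}\label{eq:resolution}
A_{l+1}\xrightarrow{f_{l+1}}A_l\to\cdots\to A_1\xrightarrow{f_1}A_0,
\qquad f_{l+1}sf_{l+1}=f_{l+1}.
\end{equation}
Such an $s$ exists precisely when $\im f_{l+1}$ is a direct summand of $A_l$, that is, when $\cok f_{l+1}$ is projective. So \eqref{eq:resolution} yields a resolution of $\cok f_1$ of length $l$ by finitely generated projective modules, with top term $\cok f_{l+1}$. Conversely, suppose that $\cok f_1$ has such a resolution. By Schanuel's lemma, in any partial resolution by finitely generated projective modules the syzygies are finitely generated and the $l$-th one is projective. So we can choose $f_2,\dots,f_{l+1}$ and $s$ in turn.

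Now let $f_1=(f_{1,m})$ be a morphism of $\cL(\cA_*)$ of level $\lambda$. For each $m$ choose data \eqref{eq:resolution} for $f_{1,m}$ in $\cA_{\lambda(m)}$. Together they give a complex in $\cL(\cA_*)$ and a morphism $s$ satisfying the required equation.

To check exactness at $A_i$, let $u\colon B\to A_i$ satisfy $f_iu=0$, and choose a level $\mu\le\lambda$ of $u$. By flatness the $m$-th complex remains exact in $\cA_{\mu(m)}$. For almost all $m$ we have $f_{i,m}u_m=0$, and hence $u_m=f_{i+1,m}v_m$ with $v_m$ in $\cA_{\mu(m)}$. Put $v_m=0$ for the other $m$. Then $v$ is controlled and $u=f_{i+1}v$.
\end{proof}

\subsection{Lowering the degree}

The next result requires no regularity.

\begin{theorem}[Degree shift]\label{thm:shift}
Let a group $G$ act on a nested sequence $\cA_*$ by pro-automorphisms. For every $n\in\Z$, the group $W_n^G(\cL(\cA_*))$ is isomorphic to a direct summand of the cokernel of
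\[
W_{n+1}^G\bigl(\cL(\cA_*[t])\bigr)\to W_{n+1}^G\bigl(\cL(\cA_*[\Z])\bigr).
\]
\end{theorem}

\begin{proof}
Put $\cB=\cL(\cA_*)$, $\cB^+=\cL(\cA_*[t])$ and $\cB^\pm=\cL(\cA_*[\Z])$. These categories have the same objects, and the inclusions $\cB\subseteq\cB^+\subseteq\cB^\pm$ are equivariant.

For an arbitrary sequence $k=(k_m)$ of natural numbers, the morphisms
\[
t^k=(\id_{A_m}\cdot t^{k_m})_m\colon A\to A
\]
form a $G$-invariant endomorphism of the identity functor of $\cB^+$. They become invertible in $\cB^\pm$, and every morphism of $\cB^\pm$ has the form $t^{-k}f$ with $f$ in $\cB^+$. Thus $\cB^\pm$ is the localization of $\cB^+$ at the central multiplicative set of all $t^k$.

As for rings, $\cB^\pm$-modules are the $\cB^+$-modules on which all $t^k$ act invertibly, and localization of modules is exact, being a directed colimit over $k$. So restriction identifies $D(\cB^\pm)$ with the full subcategory of $D(\cB^+)$ of complexes on whose homology all $t^k$ act invertibly. This subcategory is $S^\perp$, where $S$ is the set of all cofibers $A/t^k$ of the morphisms $t^k\colon A\to A$. With $\cT=\langle S\rangle$, Theorem~\ref{thm:loc}~(i) and Lemma~\ref{lem:formal}~(i) give an exact sequence
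\begin{equation}\label{eq:les}
W_{n+1}^G(\cB^+)\to W_{n+1}^G(\cB^\pm)\to W_n^G(\cT)\xrightarrow{\iota}W_n^G(\cB^+).
\end{equation}
We have to exhibit $W_n^G(\cB)$ as a direct summand of $\ker\iota$.

Since $t^k$ is a monomorphism, $A/t^k$ is an ordinary module. By division with remainder, its value on an object $B$ consists of the controlled sequences of polynomials
\[
\sum_{0\le i<k_m}f_{m,i}\,t^i,\qquad f_{m,i}\colon B_m\to A_m,
\]
modulo the sequences that are almost always zero. Let $\lambda$ be a level of $A$, and form the direct sum $A_m^{k_m}$ in $\cA_{\lambda(m)}$. For $j\le\lambda(m)$, a morphism $B_m\to A_m^{k_m}$ with source in $\cA_j$ lies in $\cA_j$ if and only if all its components do. Hence the restriction of $A/t^k$ to $\cB$ is represented by the object $(A_m^{k_m})_m$ of $\cB$. It follows that restriction of scalars $D(\cB^+)\to D(\cB)$ induces a $G$-functor
\[
\rho\colon\cT\to\Perf(\cB).
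\]

Let $e\colon\Perf(\cB)\to\Perf(\cB^+)$ be induced by the inclusion. It has the equivariant endomorphism $t=t^{(1,1,\dots)}$, whose cofiber sends $A\in\cB$ to $A/t$ and therefore defines a $G$-functor
\[
c\colon\Perf(\cB)\to\cT.
\]
The constant polynomials give a natural isomorphism $A\cong\rho(A/t)$ for $A\in\cB$. So $\rho\circ c$ is an equivalence, and $c_*\colon W_n^G(\cB)\to W_n^G(\cT)$ is split injective. By Lemma~\ref{lem:formal}~(ii), its image lies in the kernel of the map $\iota$ of \eqref{eq:les}.
\end{proof}

\section{The main result}

\subsection{Assembly for limit categories}

\begin{theorem}[Bartels--L\"uck]\label{thm:main}
Let $\Z^r$ act on a nested sequence $\cA_*$ by pro-automorphisms. Assume for every $d\in\N$:
\begin{enumerate}
\item There is $l(d)\in\N$ such that $\cA_m[\Z^d]$ is $l(d)$-uniformly regular coherent for all $m$;
\item The inclusion $\cA_{m+1}[\Z^d]\to\cA_m[\Z^d]$ is flat for all $m$.
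\end{enumerate}
Then for every $n\in\Z$ the assembly map
\[
H_n^{\Z^r}(E\Z^r;\K_{\cL(\cA_*)})\to K_n(\cL(\cA_*)\rtimes\Z^r)
\]
is an isomorphism.
\end{theorem}

\begin{proof}
Given $n\in\Z$, choose $d\in\N$ with $n+d>r+2$. By Lemma~\ref{lem:limit}, the category $\cL(\cA_*[\Z^d])$ is regular coherent. Hence
\[
W_{n+d}^{\Z^r}\bigl(\cL(\cA_*[\Z^d])\bigr)=0
\]
by Corollary~\ref{cor:high}. Applying Theorem~\ref{thm:shift} successively to $\cA_*[\Z^{d-1}],\dots,\cA_*[\Z],\cA_*$ gives $W_n^{\Z^r}(\cL(\cA_*))=0$. As $n$ was arbitrary, the cofiber of the assembly map is zero.
\end{proof}

\subsection{A single additive category}

The same arguments recover the non-connective vanishing theorems of \cite[Sections~7 and~12]{BL}. The first is stated there for $r=1$, and the deduction of the second follows theirs.

\begin{corollary}[Nil-terms and negative $K$-groups]
Let $\cA$ be an additive category.
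\begin{enumerate}
\item If $\cA[\Z^d]$ is regular coherent for all $d$, then \eqref{eq:assembly} is bijective for every action of $\Z^r$ on $\cA$ and every $n\in\Z$;
\item If $\cA[t_1,\dots,t_d]$ is regular coherent for all $d$, then $K_n(\cA)=0$ for $n<0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:shift} applies to $\cA\subseteq\cA[t]\subseteq\cA[\Z]$, with exponents $k\in\N$ in place of sequences. It uses only parts (i) and (ii) of Lemma~\ref{lem:formal}, which hold for $\K$ too. So, for $E=W^G$ and for $E=K$, the group $E_n(\cA)$ is a direct summand of the cokernel of $E_{n+1}(\cA[t])\to E_{n+1}(\cA[\Z])$. Together with Corollary~\ref{cor:high} this proves (i).

For (ii), multiply a presentation by a power of $t$ to see that every finitely presented $\cA[\Z]$-module is the localization of a finitely presented $\cA[t]$-module. Since $\cA[t]$ is regular coherent and localization is exact, $\cA[\Z]$ is regular coherent and $K_0(\cA[t])\to K_0(\cA[\Z])$ is surjective. Thus $K_{-1}(\cA)=0$. The same observation for $\cA[t_1,\dots,t_d]$ shows that $\cA[\Z]$ inherits the hypothesis of (ii). The claim follows by descending induction on $n$.
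\end{proof}

\end{document}
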